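\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf A Randomization-Based Justification of the Log-Rank Test for Heterogeneous Treatment Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-rank test has been justified by randomization under sharp null hypotheses, which prescribe the effect of treatment on every unit. Whether it remains valid when effects vary across units and over time has been open. We show that it does. Take any finite population whose survival curve under treatment lies nowhere above its curve under control. Allow noninformative censoring that differs between arms, and Bernoulli or complete randomization with any allocation ratio. With tied events ordered at random, the probability that the one-sided test rejects while its variance estimate is at least $v$ exceeds the nominal level by at most $c_0v^{-1/5}$, where $c_0$ is an absolute constant. No regularity condition is needed. We prove a parallel bound for Greenwood's interval, and obtain confidence limits for the size and the onset of a heterogeneous effect.
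\end{abstract}

\section{Introduction}

\subsection{Motivating Example}\label{sec:motive}

D'Agostino McGowan et al.\ (2026) reanalyzed a randomized trial of rhDNase for cystic fibrosis. Pulmonary exacerbations occurred in 103 of 318 treated patients and in 138 of 323 patients on placebo, and the log-rank $p$-value was 0.0056. Inverting the test, they estimated that treatment delays the first exacerbation by 50.1 days, with a 95\% confidence interval from 17.1 to 73.0 days. Their analysis regards the potential event times as fixed, so it does not suppose that the patients were sampled from any population.

It does suppose that every patient has the same effect. The $p$-value refers to the hypothesis that no patient's event time is changed, and the interval refers to a delay common to all patients. A drug that helps some patients and harms others contradicts all of these hypotheses, even if it lowers the survival curve throughout follow-up. We would like to know whether a significant log-rank test is evidence of a net benefit, and what the confidence limits mean when no common delay exists. We return to the trial in Section~\ref{sec:app}.

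\subsection{Our Contribution}

Li and Small (2023) established the randomization basis of the log-rank test. They proved asymptotic normality under Fisher's sharp null, for Bernoulli assignment and identically distributed censoring, subject to regularity conditions. D'Agostino McGowan et al.\ (2026) extended this to constant additive and multiplicative effects. For uncensored outcomes, the theory has moved well beyond sharp nulls. It covers average effects (Neyman, 1923; Wu and Ding, 2021; Sudijono et al., 2026) and bounds and quantiles of individual effects (Caughey et al., 2023; Du and Li, 2026). For censored outcomes, results that allow heterogeneous effects rely on independent and identically distributed sampling (Gill, 1980; Fleming and Harrington, 1991; Chen and Li, 2026). Magirr and Burman (2019) stressed that, in trials, the null hypothesis to be protected is that treated survival is nowhere better than control survival.

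We prove that the log-rank test protects this hypothesis in every finite population. The result goes beyond the earlier randomization theory in three ways: (i) individual effects are arbitrary; (ii) complete randomization is covered along with Bernoulli assignment; and (iii) the regularity conditions are replaced by a finite-sample error bound that depends only on the observed variance estimate.

Two ideas drive the proof. The first is a pathwise inequality. When the curves differ, the log-rank variance estimate can be far too small, but its bias is at most three times the downward drift of the statistic. The second is a leave-one-out analysis that assigns each unit a score built from its contributions at each time. It replaces the usual martingale argument, which fails here. The scores are familiar from Lin and Wei (1989), and the sign of the drift follows from a classical integration by parts (Gill, 1980). To our knowledge, the bound on the variance by the drift and the resulting uniform theorem are new.

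\section{Notation and Review}

\subsection{Notation: Randomized Experiments with Censored Outcomes}

There are $n$ units. Unit $i$ has fixed potential event times $T_i(1)$ and $T_i(0)$, possibly infinite, and potential censoring times $C_i(1)$ and $C_i(0)$. The pairs $(C_i(1),C_i(0))$ are independent across units and independent of the assignment. Their laws are otherwise arbitrary; they may vary with $i$ and may be degenerate. The assignments $Z_i\in\{0,1\}$ follow one of two designs. Under \emph{Bernoulli assignment} they are independent with mean $p\in(0,1)$. Under \emph{complete randomization} a uniformly random set of $np$ units is treated. We observe $Z_i$, the time $Y_i=\min\{T_i(Z_i),C_i(Z_i)\}$, and the indicator $\Delta_i$ that $T_i(Z_i)$ is finite and at most $C_i(Z_i)$.

Let $s_1<s_2<\cdots$ be the distinct finite potential event times. The \emph{cohort curve} of arm $z$ is
\[
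K_z(t)=\prod_{s_k\le t}\left\{1-\frac{E(\text{number of events in arm $z$ at } s_k)}{E(\text{number at risk in arm $z$ at } s_k)}\right\}.
\]
Throughout, ratios with zero denominator are zero. Call censoring \emph{noninformative} if the law of $C_i(z)$ depends on $z$ but not on $i$. In that case the censoring probabilities cancel. Then $K_z$ equals the true curve $S_z(t)=n^{-1}\#\{i:T_i(z)>t\}$ wherever arm $z$ has a positive expected number at risk. If instead the censoring times are fixed, $K_z$ is the Kaplan--Meier curve that would be seen if all $n$ units received $z$. Our null hypothesis of no net benefit is
\[
H_0^{\le}:\quad K_1(t)\le K_0(t)\ \text{ whenever both arms have a positive expected number at risk at } t.
\]
With noninformative censoring, $H_0^{\le}$ holds if $S_1\le S_0$. In particular, it holds if $T_i(1)\le T_i(0)$ for all $i$.

\subsection{The Log-Rank Statistic}\label{sec:clock}

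We order tied events at random, and a unit censored at an event time stays at risk for all events at that time. This amounts to a change of clock. An event of unit $i$ at $s_k$ is moved to $k-1+\omega_i$, where the $\omega_i$ are independent and uniform on $(0,1)$. A censoring time $C$ is moved to $\#\{k:s_k\le C\}$. If no observed events are tied, the risk sets at the events are unchanged.

On this clock, let $N_z(t)$ count the events in arm $z$ up to time $t$, and let $R_z(t)=\#\{i:Z_i=z,\ Y_i\ge t\}$. Write $R=R_0+R_1$ and $\hat q=R_1/R$. The log-rank statistic of Mantel (1966) and its variance estimate are
\[
U=\int \hat q\,dN_0-\int(1-\hat q)\,dN_1,\qquad V=\int\hat q(1-\hat q)\,d(N_0+N_1).
\]
Thus $U$ is the expected minus the observed number of treated events, and large values of $U/\sqrt V$ favor treatment.

The population counterparts are $r_z=ER_z$, $r=r_0+r_1$, $q=r_1/r$, and the atomless measures $\mu_z$ with distribution functions $EN_z$. Define the cumulative hazards by $d\Lambda_z=d\mu_z/r_z$, and let
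\[
dM_i^z(t)=I(Z_i=z)\{dI(Y_i\le t,\Delta_i=1)-I(Y_i\ge t)\,d\Lambda_z(t)\}.
\]
With $a_0=q$ and $a_1=1-q$, the score of unit $i$ and the associated scale are
\begin{equation}\label{eq:score}
\xi_i=\int a_0\,dM_i^0-\int a_1\,dM_i^1,\qquad \sigma^2=\sum_z\int a_z^2\,d\mu_z .
\end{equation}

\subsection{Obstacles to the Existing Arguments}\label{sec:obstacles}

The argument of Li and Small (2023) uses the fact that, under the sharp null, the treatment label of the next event is a random draw from the risk set. This fails under heterogeneous effects, because the identity of the next unit to fail depends on the assignments.

The argument of Caughey et al.\ (2023) needs a statistic that increases when a treated outcome increases. Under censoring, $U$ is not such a statistic. Take a treated unit with an event at time 1, a treated unit censored at 2, and a control censored at 4. Delaying the event to time 3 lowers $U$ from $-1/3$ to $-1/2$.

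Finally, $V$ need not estimate the variance of $U$ under $H_0^{\le}$. Suppose that nothing is censored, every $T_i(1)$ precedes every $T_j(0)$, and assignment is Bernoulli with small $p$. Then $\Var(U)$ is about $np$, whereas $V$ is about $np^2/2$.

\section{Method}

\subsection{Test of No Net Benefit}

Let $W=R_0R_1/R$ and $\delta=\Lambda_1-\Lambda_0$, and define
\[
D=\int W\,d\delta,\qquad Q=\int (2\hat q-1)W\,d\delta .
\]
The Appendix shows that
\begin{equation}\label{eq:decomp}
U=\sum_i\xi_i-D+\rho_1,\qquad V=\sigma^2+Q+\rho_2,
\end{equation}
where the remainders $\rho_1$ and $\rho_2$ are small relative to $\sigma$ and $\sigma^2$, respectively, in every population with large $\sigma$. Under $H_0^{\le}$ we have $|Q|\le 3D$ almost surely. The bias $Q$ can therefore lower the critical value $x\sqrt V$ by at most $3xD/\sigma$, while the drift lowers $U$ by $D$. Once $\sigma\ge 3x$, the drift prevails. This leads to our main result.

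\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. For every $n$, all potential event times, all censoring laws, and either design with any $p$, if $H_0^{\le}$ holds, then
\[
\Pr\big(U\ge x\sqrt V,\ V\ge v\big)\le 1-\Phi(x)+c_0v^{-1/5}\qquad\text{for all } x\ge1,\ v\ge1 .
\]
\end{theorem}

Hence the usual one-sided test is asymptotically valid along any sequence of experiments in which $V\to\infty$ in probability. Events may be rare, the allocation may be arbitrarily unbalanced, and follow-up may continue until the risk sets are empty. Exchanging the arms gives the corresponding two-sided statement when $K_1=K_0$.

The proof uses only that the units are independent apart from the design and that $\mu_0$ and $\mu_1$ have no atoms. It therefore also covers the classical two-sample model with continuous random event times and independent censoring.

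\subsection{The Limiting Size When the Curves Coincide}

Theorem~\ref{thm:limit} shows that the leading term in Theorem~\ref{thm:main} cannot be lowered, and it identifies the effect of heterogeneity.

\begin{theorem}\label{thm:limit}
Consider a sequence of experiments in which $K_1=K_0$ wherever both arms have a positive expected number at risk, and $\sigma\to\infty$. If $1-\sum_i(E\xi_i)^2/\sigma^2\to\kappa$, then $U/\sqrt V$ converges in distribution to $N(0,\kappa)$. If censoring is noninformative and $T_i(1)=T_i(0)$ for all $i$, then every $E\xi_i$ is zero, so $\kappa=1$.
\end{theorem}

The sum $\sum_i(E\xi_i)^2$ plays the part of the unidentified variance of individual effects in the formula of Neyman (1923).

\subsection{Comparing the Curves at a Specific Time $\tau$}

Fix $\tau$ on the original time scale. Let $\theta=\log\{K_1(\tau)/K_0(\tau)\}$, and let $\hat\theta$ be the same contrast of the two observed Kaplan--Meier curves. Greenwood's variance estimate $\hat G$ is the sum of $1/\{R_z(R_z-1)\}$ over the events up to $\tau$, where $z$ is the arm of the event. Neither $\hat\theta$ nor $\hat G$ depends on how ties are ordered. Let $\hat m$ be the smaller of the two arms' numbers of units with $Y_i>\tau$. We interpret $\hat m^2\hat G$ as zero when $\hat m=0$.

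\begin{theorem}\label{thm:greenwood}
There is an absolute constant $c_0$ such that, for every population, all censoring laws, either design, and every $\tau$,
\[
\Pr\big(|\hat\theta-\theta|\ge x\sqrt{\hat G},\ \hat m^2\hat G\ge v\big)\le 2\{1-\Phi(x)\}+c_0v^{-1/5}\qquad\text{for all } x\ge1,\ v\ge1 .
\]
\end{theorem}

\subsection{Confidence Limits for the Size and the Onset of an Effect}

Fix $x\ge1$ and $v\ge1$. Say that the test \emph{rejects} when $U\ge x\sqrt V$ and $V\ge v$, and write $\alpha_v=1-\Phi(x)+c_0v^{-1/5}$.

Following D'Agostino McGowan et al.\ (2026), add $\eta$ to the observed time of every control and apply the test. Let $\hat\eta$ be the infimum of the values of $\eta$ at which it does not reject. Write $T_{(j)}(z)$ for the $j$th smallest potential event time under $z$.

\begin{corollary}\label{cor:shift}
If the event times are finite and censoring is noninformative, then with probability at least $1-\alpha_v$,
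\[
\hat\eta\le\max_j\{T_{(j)}(1)-T_{(j)}(0)\}\le\max_i\{T_i(1)-T_i(0)\}.
\]
\end{corollary}

The same statement for log times gives a limit for multiplicative effects.

Next, Lee and Lee (2024) test, in matched pairs, that no unit is affected up to a time $\tau$. The analogue here is the hypothesis $H_0^{\le}(\tau)$ that the inequality in $H_0^{\le}$ holds for $t\le\tau$. We test it after censoring all units at $\tau$. These hypotheses are nested, so the closure principle of Marcus et al.\ (1976) takes a simple form.

\begin{corollary}\label{cor:onset}
Given horizons $\tau_1<\cdots<\tau_L$, test $H_0^{\le}(\tau_L),H_0^{\le}(\tau_{L-1}),\dots$ in turn, and stop at the first that is not rejected. The probability of rejecting any true hypothesis is at most $\alpha_v$.
\end{corollary}

The earliest rejected horizon is thus an upper confidence limit for the time at which a net benefit first appears.

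\section{Examples}

\subsection{Size under Heterogeneous Effects}

Suppose that $p=1/2$, nothing is censored, $S_1=S_0$, and the potential event times under each treatment are finite and distinct. Let $e_i(z)$ be the mean of $\Lambda_z$ at the event time of unit $i$ under $z$, taken over $\omega_i$. Then $\sigma^2=n/4$ and $E\xi_i=\{e_i(1)-e_i(0)\}/4$. In each arm the $e_i(z)$ have mean 1 and limiting variance 1. If their correlation across arms tends to $\varrho$, then $\kappa=(1+\varrho)/2$. Table~\ref{tab:size} lists the resulting sizes.

\begin{table}[h]
\centering
\caption{Limiting size of the test that rejects when $U/\sqrt V\ge1.96$}\label{tab:size}
\begin{tabular}{lccc}
\hline\hline
 & $\varrho=1$ & $\varrho=0.5$ & $\varrho=0$\\ \hline
$\kappa$ & 1 & 0.75 & 0.5\\
Size & 0.025 & 0.012 & 0.003\\ \hline
\end{tabular}
\end{table}

\subsection{Many Events Are Not Enough}

The test is known to behave poorly with very unequal groups (Kellerer and Chmelevsky, 1983), and $V$ cannot be replaced by the number of events in Theorem~\ref{thm:main}. Assume the sharp null, distinct finite event times and no censoring, and assign exactly one unit to control. Let $H$ be the sum of $1/R$ over the events up to and including that of the control. Then $U=1-H$ and $V=H+o_P(1)$, and $H$ is asymptotically standard exponential. Although $n$ events are observed, $\Pr(U\ge1.96\sqrt V)$ tends to $\Pr(H\le0.1765)=0.162$.

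\section{Application to the rhDNase Trial}\label{sec:app}

Our results change the interpretation of the analysis in Section~\ref{sec:motive}, while keeping its assumptions on assignment and censoring. By Theorem~\ref{thm:main}, a significant one-sided test is evidence that, at some time, more of these patients would be free of exacerbation under rhDNase than under placebo. By Corollary~\ref{cor:shift}, the lower limit for the delay is a lower limit for the largest horizontal gap between the two curves, and hence for the largest individual delay. Neither conclusion needs a common effect. The published figures use the standard correction for ties and a two-sided inversion, and we have not recomputed them under our conventions.

\section{Discussion}

We have shown that randomization justifies the log-rank test and Greenwood's interval under arbitrary heterogeneity of effects. The error bounds hold uniformly over populations and are expressed through observed quantities. If censoring is informative the theorems still hold, but they then concern the cohort curves $K_z$, which may differ from the true curves $S_z$.

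Three questions remain. First, we have not evaluated $c_0$, and we do not claim that the exponent $1/5$ is optimal. The bounds therefore establish uniform large-sample validity but do not certify the level in a trial of a given size. Second, Theorem~\ref{thm:main} orders ties at random. When many observed events are tied, it does not cover the statistic with the hypergeometric tie correction. Third, blocked and rerandomized designs need a separate analysis.

\appendix
\section{Technical Proofs}

We write $\lesssim$ for an inequality up to an absolute constant, and use the clock of Section~\ref{sec:clock}. The \emph{data} of unit $i$ are $(Z_i,Y_i,\Delta_i)$. Their marginal law is the same under both designs.

Let $M^z=\sum_iM_i^z$, $M=M^0+M^1$, $\mu=\mu_0+\mu_1$, and $\tilde M_i^z=M_i^z-EM_i^z$. Let $|M_i^z|$ be the measure obtained by changing the minus sign in $dM_i^z$ to a plus sign, and define $|M^z|$ and $|M|$ by summation. Then $EM^z=0$ and $E|M^z|=2\mu_z$. Since $\mu_z[t,\infty)\le r_z(t)$, every Borel set $B$ satisfies
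\begin{equation}\label{eq:mass}
\mu_z(B)\le\sup_{t\in B}r_z(t),\qquad \mu(B)\le\sup_{t\in B}r(t).
\end{equation}

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:drift}
Under $H_0^{\le}$, almost surely $D\ge0$ and $|Q|\le3D$.
\end{lemma}

\emph{Proof.} On $(k-1,k)$ no unit is censored and the events are uniformly distributed. So $r_z$ is linear there and $d\Lambda_z=-dr_z/r_z$. Hence $e^{-\Lambda_z}$ interpolates linearly between $K_z(s_{k-1})$ and $K_z(s_k)$, with initial value 1. Thus $H_0^{\le}$ gives $\delta(t)\ge0$ whenever $r_0(t)r_1(t)>0$. Almost surely this includes every $t$ with $W(t)>0$.

Put $w(a,b)=ab/(a+b)$ and $u(a,b)=ab(a-b)/(a+b)^2$. Then $W=w(R_1,R_0)$ and $(2\hat q-1)W=u(R_1,R_0)$. We have
\[
\partial_aw=\frac{b^2}{(a+b)^2},\qquad \partial_au=\frac{b^2(3a-b)}{(a+b)^3},
\]
so $|\partial_au|\le3\partial_aw$. By symmetry, $|\partial_bu|\le3\partial_bw$. Since $R_0$ and $R_1$ are nonincreasing, each jump of $u(R_1,R_0)$ is at most three times the simultaneous drop of $W$ in absolute value.

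Both step functions eventually vanish, and $\delta$ is continuous with $\delta(0)=0$. Summation by parts gives $D=\sum_t\delta(t)\{W(t)-W(t+)\}$, and the same formula for $Q$ with $u(R_1,R_0)$ in place of $W$. Both claims follow. $\square$

\begin{lemma}\label{lem:moments}
Let $f$ be bounded and nonrandom, and put $B_i=I(Z_i=z)\int_0^{Y_i}f\,d\Lambda_z$. Then
\[
\sum_iE\Big(\int f\,dM_i^z\Big)^2=\int f^2d\mu_z,\qquad \sum_iEB_i^2\le4\int f^2d\mu_z .
\]
If $0\le f\le1$, then also $\sum_iE|\int f\,dM_i^z|^3\le13\int f^2d\mu_z$.
\end{lemma}

\emph{Proof.} Let $\Psi(t)=\int_0^tf\,d\Lambda_z$. Since $\Lambda_z$ is continuous, Fubini's theorem gives
\[
\sum_iEB_i^k=k\int\Psi^{k-1}f\,d\mu_z .
\]
For $f=1$, the right side is at most $k\sum_iEB_i^{k-1}$, so all moments are finite.

Now $\int f\,dM_i^z=I(Z_i=z)\Delta_if(Y_i)-B_i$. On squaring, summing and taking expectations, the cross term $-2\int f\Psi\,d\mu_z$ cancels $\sum_iEB_i^2$. This proves the identity. The bound on $\sum_iEB_i^2$ then follows from $(a-b)^2\le2a^2+2b^2$.

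If $0\le f\le1$, then $\sum_iEB_i^3\le3\int\Psi^2d\mu_z\le3\sum_iEB_i^2$. Finally, use $|a-b|^3\le a^3+b^3$ for $a,b\ge0$. $\square$

\begin{lemma}\label{lem:design}
Let $f_j(t)$ be a square-integrable function of the data of unit $j$. Put $\tilde f_j=f_j-Ef_j$, $F=\sum_j\tilde f_j$ and $\phi=\sum_jEf_j^2$. Let $\lambda$ be a nonnegative measure determined by the data of one unit $i$. Under either design:
\begin{enumerate}
\item[(a)] $E\int F^2d\lambda\lesssim E\int(f_i^2+\phi)\,d\lambda$. In particular, $EF(t)^2\lesssim\phi(t)$.
\item[(b)] If the $f_j$ are indicators, then $E\int F^4d\lambda\lesssim E\int(1+\phi)^2d\lambda$.
\item[(c)] If the $f_j$ are bounded, then $E\big(\sum_{i\ne j}\int\tilde f_j\,d\tilde M_i^z\big)^2\lesssim\int\phi\,d\mu_z$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Under Bernoulli assignment the units are independent. For (a) and (b), condition on unit $i$ and compute the second and fourth moments of the sum over the remaining units.

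For (c), each term $H_{ij}=\int\tilde f_j\,d\tilde M_i^z$ has mean zero given either unit. Two terms are therefore uncorrelated unless they involve the same pair, and the left side is at most $2\sum_{i\ne j}EH_{ij}^2$. Conditioning on unit $j$ and applying Lemma~\ref{lem:moments} gives $\sum_{i:i\ne j}EH_{ij}^2\le\int Ef_j^2\,d\mu_z$. All three bounds remain true when the sums are restricted to subsets of the units.

Now consider complete randomization. Take a set of $g\le3n/4$ units. The density of their data relative to Bernoulli assignment is
\[
\frac{\Pr\{\mathrm{Bin}(n-g,p)=np-k\}}{\Pr\{\mathrm{Bin}(n,p)=np\}},
\]
where $k$ is the number treated among them. The numerator is $\lesssim\{np(1-p)\}^{-1/2}$. By Stirling's formula, the denominator is at least a constant times the same quantity. So the density is bounded by an absolute constant.

For $n\ge8$, divide the units into four groups of nearly equal size. Any two groups contain at most $3n/4$ units. Split the sums in (a) and (b) by group, and the sum in (c) by pairs of groups. Each resulting term depends on at most two groups, so the Bernoulli bounds carry over. For $n<8$, the density of the entire assignment is at most $n+1$. $\square$

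\begin{lemma}\label{lem:normal}
Define $\xi_i$ and $\sigma^2$ by \eqref{eq:score} with any nonrandom weights $a_0,a_1$ taking values in $[0,1]$. Let $L=\sum_i\xi_i$ and $s^2=\Var(L)$. Then $EL=0$ and $|s^2-\sigma^2+\sum_i(E\xi_i)^2|\le2$. If $s>0$, then
\begin{equation}\label{eq:be}
\sup_y|\Pr(L\le y)-\Phi(y/s)|\lesssim\sigma^2/s^3 .
\end{equation}
Moreover, for $\sigma\ge1$ and $x\ge1/2$, $\Pr(\pm L\ge x\sigma)-\{1-\Phi(x)\}\lesssim\sigma^{-2/5}$.
\end{lemma}

\emph{Proof.} Since $EM^z=0$, we have $EL=0$. Lemma~\ref{lem:moments} gives $\sum_iE\xi_i^2=\sigma^2\le n$ and $\sum_iE|\xi_i-E\xi_i|^3\lesssim\sigma^2$. Under Bernoulli assignment, the variance claim is immediate and \eqref{eq:be} is the Berry--Esseen theorem.

For complete randomization we use Theorem 1.1 of Chen and Fang (2015), which states the following. Let $X_{ij}$, $1\le i,j\le n$, be independent, with means $c_{ij}$ whose row and column sums vanish. Let $\pi$ be an independent uniform permutation. Then $\sum_iX_{i\pi(i)}$ has variance
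\[
s^2=n^{-1}\sum_{i,j}\Var(X_{ij})+(n-1)^{-1}\sum_{i,j}c_{ij}^2,
\]
and its Kolmogorov distance from $N(0,s^2)$ is at most $451\,n^{-1}\sum_{i,j}E|X_{ij}|^3/s^3$.

Give $X_{ij}$ the conditional law of $\xi_i-E\xi_i$ given $Z_i=1$ for $j\le np$, and given $Z_i=0$ otherwise. The row sums of the means vanish by centering, and the column sums vanish because $EM^0=EM^1=0$. The permutation sum has the law of $L$, which proves \eqref{eq:be}. Its variance exceeds $\sum_i\Var(\xi_i)$ by a nonnegative amount of at most $\sigma^2/(n-1)\le2$.

For the last claim, if $s\ge\sigma^{4/5}$, combine \eqref{eq:be} with $s^2\le\sigma^2+2$. Otherwise, Chebyshev's inequality gives $\Pr(|L|\ge\sigma/2)\le4\sigma^{-2/5}$. $\square$

\medskip
From here until the proof of Theorem~\ref{thm:greenwood}, $a_0=q$ and $a_1=1-q$, so that $a_z=r_{1-z}/r$. Put $\ell=\log(e+\sigma)$. If $\sigma=0$, then $U=V=0$ almost surely, so we assume $\sigma>0$.

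\begin{lemma}\label{lem:remainder}
For every nonrandom function $b$ with $|b|\le1$,
\[
E\int(\hat q-q)^2\,d|M|\lesssim\ell,\qquad E\Big|\int b\,(\hat q-q)\,dM\Big|\lesssim\ell .
\]
\end{lemma}

\emph{Proof.} By \eqref{eq:mass}, the times with $r<1$ contribute at most 2 to each expectation. At times with $r_0r_1=0$, almost surely $\hat q=q$ whenever $R>0$. We therefore restrict all integrals to $\{r\ge1,\ r_0r_1>0\}$.

\emph{Step 1: two deterministic integrals.} Let $I_k=\{t:2^k\le r(t)<2^{k+1}\}$ for $k\ge0$. Then $\mu(I_k)\le2^{k+1}$ by \eqref{eq:mass}, and $\int_{I_k}a_z^2\,d\mu_z\le\sigma^2$. H\"older's inequality gives
\[
\int_{I_k}a_z^{1/2}\,\frac{d\mu_z}{r}\le2\min\{1,(\sigma^2/2^k)^{1/4}\}.
\]
Summing over $k$,
\begin{equation}\label{eq:J}
J:=\sum_z\int a_z^{1/2}\,\frac{d\mu_z}{r}\lesssim\ell,\qquad \int\frac{d\mu}{r^2}\le4 .
\end{equation}

\emph{Step 2: linearizing $\hat q$.} Let $\alpha_j(t)=\{Z_j-q(t)\}I(Y_j\ge t)$ and $A=\sum_j\alpha_j$, so that $\hat q-q=A/R$ when $R>0$. We have $EA=0$ and $\sum_jE\alpha_j^2=ra_0a_1\le ra_z$ for each $z$. On the support of $|M_i^z|$, $|\alpha_i|=a_z$. Apply Lemma~\ref{lem:design}(a,b) with $d\lambda=h\,d|M_i^z|$ and sum over $i$. For every nonrandom $h\ge0$, this gives
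\begin{equation}\label{eq:palm}
E\int A^2h\,d|M^z|\lesssim\int ra_zh\,d\mu_z,\qquad
E\int(R-r)^{2k}h\,d|M^z|\lesssim\int r^kh\,d\mu_z\quad(k=1,2).
\end{equation}
When $R>0$, we have $\hat q-q-A/r=(\hat q-q)(r-R)/r$. Treating $R\ge r/2$ and $R<r/2$ separately, we obtain
\begin{align*}
(\hat q-q)^2&\le\frac{4A^2}{r^2}+\frac{16(R-r)^4}{r^4},\\
\Big|\hat q-q-\frac Ar\Big|&\le\frac{a_z^{-1/2}A^2+a_z^{1/2}(R-r)^2}{r^2}+\frac{16(R-r)^4}{r^4}.
\end{align*}
By \eqref{eq:J} and \eqref{eq:palm}, the expected integral of each right side against $|M^z|$ is $\lesssim\ell$. This proves the first claim. For the second, it remains to bound, for each $z$,
\[
\int\frac{bA}{r}\,dM^z=\sum_{i,j}\int\frac{b\,(\alpha_j-E\alpha_j)}{r}\,d\tilde M_i^z .
\]
By Lemma~\ref{lem:design}(c), the sum over $i\ne j$ has second moment $\lesssim\int a_z\,d\mu_z/r\le J$.

\emph{Step 3: the terms with $i=j$.} Their total expected absolute value is at most
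\[
2\int a_z\frac{d\mu_z}{r}+3X,\qquad\text{where}\quad X=\sum_i\int\frac{E|\alpha_i|}{r}\,dE|M_i^z| .
\]
Let $r_{iz}(t)=\Pr(Z_i=z,Y_i\ge t)$, and let $\mu_{iz}$ be the contribution of unit $i$ to $\mu_z$. Then
\[
E|\alpha_i|=a_zr_{iz}+a_{1-z}r_{i,1-z},\qquad dE|M_i^z|=d\mu_{iz}+r_{iz}\,d\Lambda_z .
\]
The term $a_zr_{iz}\le a_z$ contributes at most $2J$ to $X$. Next,
\[
\sum_ia_{1-z}r_{i,1-z}r_{iz}\,d\Lambda_z\le a_{1-z}r_{1-z}\,d\Lambda_z=a_z\,d\mu_z,
\]
which contributes at most $J$. What remains is at most $\int d\nu/r$, where $d\nu=\sum_ir_{i,1-z}\,d\mu_{iz}$. This measure satisfies
\[
\nu\le\mu_z,\qquad \nu[t,\infty)\le r_{1-z}(t)=a_z(t)r(t).
\]
If $2^k\le\sigma^2$, we use $\int_{I_k}d\nu/r\le2$. Otherwise, put $\gamma=(\sigma^2/2^k)^{1/3}$. The first property of $\nu$ gives $\nu(I_k\cap\{a_z\ge\gamma\})\le\sigma^2/\gamma^2=\gamma2^k$. The second gives $\nu(I_k\cap\{a_z<\gamma\})\le\gamma2^{k+1}$. Hence $\int_{I_k}d\nu/r\le3\gamma$. Summing over $k$ yields $\int d\nu/r\lesssim\ell$. $\square$

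\subsection{Proof of Theorem 1}

Substitute $dN_z=dM^z+R_z\,d\Lambda_z$ into $U$ and $V$, and use $\hat qR_0=(1-\hat q)R_1=W$. This gives \eqref{eq:decomp} with
\[
\rho_1=\int(\hat q-q)\,dM,\qquad
\rho_2=\int\hat q(1-\hat q)\,dM+\sum_z\int\hat a_z^2R_z\,d\Lambda_z-\sigma^2,
\]
where $\hat a_0=\hat q$ and $\hat a_1=1-\hat q$. We first show that
\begin{equation}\label{eq:rho}
E|\rho_1|\lesssim\ell,\qquad E|\rho_2|\lesssim(1+\sigma)\ell .
\end{equation}

The first bound is Lemma~\ref{lem:remainder}. For the second, write
\[
\hat q(1-\hat q)=q(1-q)+(1-2q)(\hat q-q)-(\hat q-q)^2 .
\]
Since $q(1-q)\le a_z$, Lemmas~\ref{lem:moments} and \ref{lem:design}(a) give $E|\int q(1-q)\,dM|\lesssim\sigma$. Lemma~\ref{lem:remainder} bounds the expected absolute integrals of the other two terms by a multiple of $\ell$.

Next, $|\hat a_z^2-a_z^2|\le2a_z|\hat q-q|+(\hat q-q)^2$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:remainder} give
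\[
E\int|\hat a_z^2-a_z^2|R_z\,d\Lambda_z\lesssim\sigma\ell^{1/2}+\ell .
\]
Finally, $\sum_z\int a_z^2R_z\,d\Lambda_z$ has mean $\sigma^2$. Its variance is $\lesssim\sigma^2$, by Lemma~\ref{lem:design}(a) and the bound on $\sum_iEB_i^2$ in Lemma~\ref{lem:moments} with $f=a_z^2$. This proves \eqref{eq:rho}.

Let $\mathcal E=\{U\ge x\sqrt V,\ V\ge v\}$ and $L=\sum_i\xi_i$. By enlarging $c_0$, we may assume $v\ge18$.

\emph{Case 1: $\sigma^2\le v/2$.} On $\mathcal E$ we have $U\ge0$, so $D\le L+\rho_1$. By Lemma~\ref{lem:drift}, also $v\le\sigma^2+3D+\rho_2$. Hence $3|L|+3|\rho_1|+|\rho_2|\ge v/2$. Since $E|L|\lesssim1+\sigma$, Markov's inequality and \eqref{eq:rho} give
\[
\Pr(\mathcal E)\lesssim(1+\sigma)\ell/v\lesssim v^{-1/5}.
\]

\emph{Case 2: $\sigma^2>v/2$.} Then $\sigma>3$, so $x'=\min(x,\sigma/3)\ge1$. Lemma~\ref{lem:drift} gives $V\ge\sigma^2-3D-|\rho_2|$, and therefore $\sqrt V\ge\sigma-(3D+|\rho_2|)/\sigma$. On $\mathcal E$,
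\[
L\ge x'\sigma+D\Big(1-\frac{3x'}{\sigma}\Big)-|\rho_1|-\frac{x'|\rho_2|}{\sigma}\ge x'(\sigma-\rho),
\qquad\text{where }\rho=|\rho_1|+\frac{|\rho_2|}{\sigma}.
\]
Take $\varepsilon=\sigma^{-1/2}/2$. By \eqref{eq:rho}, $\Pr(\rho>\varepsilon\sigma)\lesssim\ell\sigma^{-1/2}\lesssim\sigma^{-2/5}$. By Lemma~\ref{lem:normal},
\[
\Pr\{L\ge x'(1-\varepsilon)\sigma\}-\{1-\Phi(x'(1-\varepsilon))\}\lesssim\sigma^{-2/5}.
\]
Moreover, $\Phi(x')-\Phi(x'(1-\varepsilon))\lesssim\varepsilon$ and $\Phi(x)-\Phi(x')\lesssim1/\sigma$. Adding these bounds gives
\[
\Pr(\mathcal E)-\{1-\Phi(x)\}\lesssim\sigma^{-2/5}\lesssim v^{-1/5}.\qquad\square
\]

\subsection{Proof of Theorem 2}

Here $\delta=0$ wherever $r_0r_1>0$, so $D=Q=0$. By \eqref{eq:decomp} and \eqref{eq:rho}, $U/\sqrt V=L/\sigma+o_P(1)$. Lemma~\ref{lem:normal} gives $s^2/\sigma^2\to\kappa$. The limit follows from \eqref{eq:be} if $\kappa>0$, and from Chebyshev's inequality if $\kappa=0$.

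Now assume the sharp null and noninformative censoring. Let $g_z(t)$ be the probability that a unit is assigned to $z$ and that its censoring time is at least $t$. This probability does not depend on the unit. On $\{r_0r_1>0\}$ we have $r_1/r_0=g_1/g_0$, so $a_0g_0=a_1g_1$. On the same set, $dEM_i^z=g_z\,d\zeta_i$ for a signed measure $\zeta_i$ that does not depend on $z$, because the event time of unit $i$ and the cumulative hazard are common to both arms. Outside this set, $a_z\,dM_i^z=0$ almost surely. Thus $E\xi_i=\int(a_0g_0-a_1g_1)\,d\zeta_i=0$. $\square$

\subsection{Proof of Theorem 3}

Let $k=\#\{j:s_j\le\tau\}$. All integrals below are over $[0,k]$. Put $m=\min_zr_z(k)$ and $m^*=\min_zR_z(k)$. Since $m^*\ge\hat m$, it suffices to bound the probability of
\[
\mathcal E=\{|\hat\theta-\theta|\ge x\sqrt{\hat G},\ m^*\ge1,\ m^{*2}\hat G\ge v\}.
\]
We may assume $v\ge72$.

Because $\sum_{j>m^*}1/\{j(j-1)\}=1/m^*$, we have $\hat G\le2/m^*$. So $\mathcal E$ implies $m^*\ge v/2$. If $m<v/4$, Lemma~\ref{lem:design}(a) and Chebyshev's inequality give $\Pr(\mathcal E)\lesssim1/v$. Assume, then, that $m\ge v/4$. The same inequality shows that $\mathcal B=\{m/2\le m^*\le2m\}$ fails with probability $\lesssim1/m$.

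Define $L$ and $\sigma$ as in Lemma~\ref{lem:normal}, with weights $a_z=m/r_z$ on $[0,k]$ and zero afterward. Applying \eqref{eq:mass} to the blocks $\{2^jm\le r_z<2^{j+1}m\}$ gives $\int d\mu_z/r_z^2\le4/m$. Hence $\sigma^2\le8m$. Lemma~\ref{lem:design}(a,b) gives the second bound in \eqref{eq:palm} with $R_z,r_z$ in place of $R,r$. We claim that
\begin{equation}\label{eq:green}
E\{|m(\hat\theta-\theta)-L|;\mathcal B\}\lesssim1,\qquad E\{|m^2\hat G-\sigma^2|;\mathcal B\}\lesssim\sigma .
\end{equation}

For the first bound, note that $\theta=\Lambda_0(k)-\Lambda_1(k)$, and that $|\log(1-1/j)+1/j|\le1/\{j(j-1)\}$ for $j\ge2$. So on $\mathcal B$, the error $\hat\theta-\theta$ differs from $\int dM^0/R_0-\int dM^1/R_1$ by at most $\hat G\le4/m$. For $R_z\ge1$,
\[
\Big|\frac1{R_z}-\frac1{r_z}+\frac{R_z-r_z}{r_z^2}\Big|=\frac{(R_z-r_z)^2}{r_z^2R_z}\le\frac{2(R_z-r_z)^2}{r_z^3}+\frac{16(R_z-r_z)^4}{r_z^4}.
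\]
The expected integral of the right side against $|M^z|$ is $\lesssim\int d\mu_z/r_z^2\lesssim1/m$.

Expand $\int(R_z-r_z)r_z^{-2}\,dM^z$ as a double sum over units. By Lemma~\ref{lem:design}(c), the terms with $i\ne j$ have a sum with second moment $\lesssim\int d\mu_z/r_z^3\lesssim1/m^2$. The terms with $i=j$ have total expected absolute value at most $4\int d\mu_z/r_z^2\lesssim1/m$. This proves the first bound in \eqref{eq:green}.

For the second, on $\mathcal B$ and at any event time in arm $z$,
\[
\Big|\frac1{R_z(R_z-1)}-\frac1{r_z^2}\Big|\lesssim\frac{|R_z-r_z|+1}{r_z^3}+\frac{(R_z-r_z)^4}{m^2r_z^4}.
\]
The two terms cover the cases $R_z\ge r_z/2$ and $R_z<r_z/2$. Multiply by $m^2$, integrate against $dN_z$, and use $|R_z-r_z|\le r_z^{1/2}+(R_z-r_z)^2/r_z^{1/2}$. The expectation is $\lesssim\sigma^2/\sqrt m\lesssim\sigma$. Also, $\sum_z\int a_z^2\,dN_z$ has mean $\sigma^2$, and its variance is $\lesssim\sigma^2$ by Lemma~\ref{lem:design}(a). This proves \eqref{eq:green}.

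On $\mathcal E\cap\mathcal B$ we have $m^2\hat G\ge v/4$. If $\sigma^2\le v/8$, Markov's inequality and \eqref{eq:green} give $\Pr(\mathcal E\cap\mathcal B)\lesssim\sigma/v\lesssim v^{-1/2}$. Otherwise $\sigma>3$. In that case, repeat Case 2 of the proof of Theorem~\ref{thm:main} on the event $\mathcal B$, once for each sign. Take $\pm m(\hat\theta-\theta)$, $\pm L$ and $m^2\hat G$ in place of $U$, $L$ and $V$, set $D=0$, and use \eqref{eq:green} in place of \eqref{eq:rho}. $\square$

\subsection{Proofs of Corollaries 1 and 2}

Let $\eta^*=\max_j\{T_{(j)}(1)-T_{(j)}(0)\}$. Adding $\eta^*$ to the observed control times produces the data of an experiment whose control event and censoring times are $T_i(0)+\eta^*$ and $C_i(0)+\eta^*$. In that experiment, censoring is noninformative and the treated curve lies nowhere above the control curve. By Theorem~\ref{thm:main}, the test does not reject at $\eta^*$ with probability at least $1-\alpha_v$, and then $\hat\eta\le\eta^*$. The second inequality of Corollary~\ref{cor:shift} holds because a bound on all individual differences also bounds the differences of the order statistics.

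Replacing each $C_i(z)$ by $\min\{C_i(z),\tau\}$ leaves $K_z$ unchanged up to $\tau$ and empties the risk sets afterward. So Theorem~\ref{thm:main} applies to $H_0^{\le}(\tau)$. The procedure in Corollary~\ref{cor:onset} can reject a true hypothesis only after rejecting the true hypothesis with the largest horizon. That event has probability at most $\alpha_v$. $\square$

\end{document}
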